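# The largest circle in the circle packing of the mated-CRT map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurel-Gurevich, Jerison and Nachmias characterised the absence of macroscopic circles in a circle packing by vertex extremal length. They deduced that the largest circle in the packing of the mated-CRT map with cell mass $\varepsilon$ has radius $O(1/\log(1/\varepsilon))$. We close the exponential gap in their criterion. We then show that this radius is $\varepsilon^{2/(2+\gamma)^2+o(1)}$ for every $\gamma\in(0,2)$.

## 1. Introduction

A *triangulation with boundary* $T$ is a finite simple plane map whose inner faces are triangles and whose outer face is bounded by a simple cycle. Fix an inner vertex $o$. Then $T$ is the contact graph of a packing of closed disks $D_v\subset\overline{\mathbb D}$, with centres $c_v$ and radii $r_v$, such that $c_o=0$ and the boundary disks are tangent to $\partial\mathbb D$. This packing is unique up to rotation. Put $r_{\max}=\max_v r_v$.

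The vertex extremal length of a family $\Gamma$ of walks is
$$\mathrm{VEL}(\Gamma)=\sup_{m\ge0}\frac{\big(\inf_{\pi\in\Gamma}\sum_{v\in\pi}m(v)\big)^2}{\sum_v m(v)^2}.$$
Let $\Gamma_v^\partial$ consist of the paths from $v$ to the boundary. Let $\Gamma_{o,v}$ consist of the closed walks through $v$ that wind once around $o$. With the convention $\mathrm{VEL}(\Gamma_{o,o})=0$, set
$$\Lambda=\min_v\max\{\mathrm{VEL}(\Gamma_{o,v}),\mathrm{VEL}(\Gamma_v^\partial)\}.$$

**The model.** Fix $\gamma\in(0,2)$. Let $h$ be a $\gamma$-quantum cone in the circle-average embedding, with area measure $\mu_h$. Let $\eta$ be an independent whole-plane space-filling $\mathrm{SLE}_{16/\gamma^2}$, parametrised by $\mu_h$ with $\eta(0)=0$. The mated-CRT map $G^\varepsilon$ is a loopless triangulation of the plane with vertex set $\varepsilon\mathbb Z$. The vertex $v$ has *cell* $H_v=\eta([v-\varepsilon,v])$ and *position* $z_v=\eta(v)$. Two vertices are adjacent when their cells share a nontrivial boundary arc [DMS, GMS].

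Let $\Omega=B(0,1/2)$. We use the triangulation $T^\varepsilon$ called $\mathcal G_2^\varepsilon$ in [GJN], where $\Omega$ is rescaled to $\mathbb D$. It is built in three steps.

1. In the subgraph induced by the cells meeting $\Omega$, let $G_0$ be the 2-connected block containing the cells away from $\partial\Omega$.
2. Add everything enclosed by the outer cycle of $G_0$, obtaining $G_1$.
3. Collapse each double edge and erase what it encloses, obtaining $T^\varepsilon$.

The root $o$ is the vertex whose cell contains $0$. If that vertex is erased, $o$ is a surviving endpoint of a double edge enclosing it. The construction succeeds when the cells are small.

### Previous results

Theorems 1.1 and 1.2 of [GJN] state that
$$\mathrm{VEL}(\Gamma_{o,v})\le\frac4{r_v},\qquad \mathrm{VEL}(\Gamma^\partial_v)\le1+\frac12\log\frac1{r_v},\qquad \Lambda\ge c\log\frac1{r_{\max}}.\tag{1.1}$$
Thus $e^{-\Lambda/c}\le r_{\max}\le C/\Lambda$. Their Theorem 1.4 gives $r_{\max}(T^\varepsilon)\le C/\log(1/\varepsilon)$ with probability at least $1-\varepsilon^c$.

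Holden and Yu have since proved that circle packings of mated-CRT maps and of tree-weighted maps converge to Liouville quantum gravity [HY1, HY2]. Huang, Wang, Wu and Meng [HWWM] treat uniform simple triangulations. They use a spherical criterion of the form $r_{\max}\le C\,\mathrm{VEL}^{-1/2}$. These convergence theorems are qualitative, and to my knowledge the logarithmic bound is still the best known rate for $T^\varepsilon$. For the Tutte embedding, [GMS] bounds edge lengths by an unspecified power of $\varepsilon$.

### New results

**Theorem A.** There is an absolute constant $C$ such that, for every $(T,o)$ and $v\ne o$,
$$\mathrm{VEL}(\Gamma_{o,v})\le C\Big(\log\frac1{r_v}+\frac1{1-r_o}\Big).$$
Consequently
$$C^{-1}\Big(1+\log\frac1{r_{\max}}\Big)\le\Lambda\le C\Big(1+\log\frac1{r_{\max}}\Big).$$

Wheel graphs show that the term $1/(1-r_o)$ is needed. Theorem A and the estimates of [GJN] give a polynomial bound on $r_{\max}(T^\varepsilon)$. Our main result finds the exact exponent. Throughout, put
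$$a=\frac{2}{(2+\gamma)^2}.$$

**Theorem B.** As $\varepsilon\to0$,
$$\frac{\log r_{\max}(T^\varepsilon)}{\log\varepsilon}\longrightarrow a$$
in probability, and almost surely along $\varepsilon=2^{-n}$. For each $b<a$ there is $c>0$ such that $\mathbb P[r_{\max}\le\varepsilon^b]\ge1-\varepsilon^c$ for small $\varepsilon$.

Theorem B follows from a comparison of the two embeddings at all scales above $\varepsilon^{a-o(1)}$. Write
$$E(p,r)=\bigcup\{D_v:z_v\in B(p,r)\}.$$

**Theorem C.** There are absolute constants $C,r_0>0$ with the following property. For $0<b<a$ and $0<\zeta<1/2$ there is $c>0$ such that, for small $\varepsilon$, with probability at least $1-\varepsilon^c$,
$$\operatorname{diam}E(p,r)\le Cr^{1-\zeta}\quad\text{for all }p\in\overline\Omega,\ r\ge\varepsilon^b,$$
$$\operatorname{diam}E(p,r)\ge C^{-1}r^{1+\zeta}\quad\text{for all }|p|\le r_0,\ \varepsilon^b\le r\le r_0.$$

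**Method.** We call a small square good if the graph there has some packing close to a conformal image of its cells. We show that every long path visits mostly good squares. The rigidity theorem of He and Schramm then gives extremal length estimates with constant $1+o(1)$.

The use of percolation and rotational symmetry is inspired by Ivrii and Marković [IM]. The compactness argument is of the kind used by Bonk and Kleiner [BK]. Lemma 6.2 is a local form of the qualitative convergence in [HY1], which we prove independently.

**Conventions.** We write $B_r=B(0,r)$. A *metric* is a Borel function $\varrho\ge0$ on $\mathbb C$, and $\|\varrho\|$ is its $L^2$ norm. Curves are rectifiable. In Sections 2–4, $C$ denotes absolute constants.

## 2. Proof of Theorem A

For a curve $\sigma\subset\overline{\mathbb D}$, let $V(\sigma)$ be the set of vertices whose disks it meets. Each interstice is bounded by three mutually tangent disks, or by two tangent boundary disks and an arc of $\partial\mathbb D$. Hence successive disks met by $\sigma$ are tangent, and $V(\sigma)$ is connected. If $\sigma$ meets both a disk and $\partial\mathbb D$, then $V(\sigma)$ contains a boundary vertex.

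**Lemma 2.1.** For every vertex weight $m\ge0$ there is a metric $\varrho_m$ with $\|\varrho_m\|^2\le C\sum m(v)^2$ such that every curve satisfies
$$\sum_{v\in V(\sigma)}m(v)\le\int_\sigma\varrho_m+C\max m.$$

*Proof.* Put $\varrho_m=\sum_v (m(v)/r_v)\mathbf 1_{2D_v}$. We bound its norm by Bojarski's argument [B]. If $g\ge0$ and $Mg$ is its uncentred maximal function, then
$$\int\varrho_m g\le4\sum_v\frac{m(v)}{r_v}\int_{D_v}Mg\le C\Big(\sum_v m(v)^2\Big)^{1/2}\|g\|.$$

If $\sigma$ meets $D_v$ and is not contained in $2D_v$, the $v$-th term contributes at least $m(v)$ to $\int_\sigma\varrho_m$. The other disks meeting $\sigma$ have radius at least $\operatorname{diam}(\sigma)/4$. Their interiors are disjoint, so there are at most $C$ of them. ∎

*Proof of Theorem A.* Rotate so that $c_v>0$. Put $\ell=1-r_o$, so that $2r_v\le\ell<\log(1/r_o)$. Choose closed intervals $I_0\subset I_1\subset(\log r_o,0)$, of lengths $r_v$ and $\ell$, with $e^{I_0}\subset D_v$. Let $\alpha_j:[0,1]\to I_j$ be the increasing affine bijections. For $t\in[0,1]$ and $|\theta|\le\pi$, define
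$$k(\theta)=\min(1,|\theta|/\ell),\qquad x_t(\theta)=(1-k(\theta))\alpha_0(t)+k(\theta)\alpha_1(t),\qquad\sigma_t(\theta)=e^{x_t(\theta)+i\theta}.$$
The closed curve $\sigma_t$ meets $D_v$, avoids $D_o$, and winds once around $0$. So $V(\sigma_t)$ carries a walk in $\Gamma_{o,v}$.

We have $|\partial_\theta x_t|\le1$ and $\partial_tx_t=w(\theta):=r_v+k(\theta)(\ell-r_v)$. Cauchy–Schwarz in logarithmic coordinates gives
$$\Big(\int_0^1\!\int_{\sigma_t}\varrho_m\,dt\Big)^2\le2\|\varrho_m\|^2\int_{-\pi}^\pi\frac{d\theta}{w(\theta)}\le2\|\varrho_m\|^2\Big(4\log\frac1{r_v}+\frac{2\pi}\ell\Big).$$
Lemma 2.1 now proves the first assertion.

If $r_o\ge1/2$ or $r_o=r_{\max}$, the upper bound on $\Lambda$ follows from (1.1) with $v=o$. Otherwise apply the first assertion and (1.1) to a largest disk. The lower bound follows from (1.1) and $\Lambda\ge1$. ∎

We will use three classical facts.

**Length–area.** If all circles about a point with radii in $(t_1,t_2)$ have $\varrho$-length at least $\ell$, then
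$$\|\varrho\|^2\ge\frac{\ell^2}{2\pi}\log\frac{t_2}{t_1}.\tag{2.1}$$

**Teichmüller's inequality** [A, Ch. 4]. Let $E\ni w_1,w_2$ and $F\ni w_3,w_4$ be disjoint continua in the sphere. The extremal length $\mathcal L$ of the curves joining them satisfies
$$e^{2\pi\mathcal L}\le16\Big(1+\frac{|w_1-w_3||w_2-w_4|}{|w_1-w_2||w_3-w_4|}\Big).\tag{2.2}$$

**He–Schramm** (a special case of [HS, Theorem 1.1]). Let $P_n,P_n'$ be packings in Jordan domains $D,D'$ with the same oriented nerve, a triangulated closed disk. Suppose that all radii tend uniformly to $0$, and that the boundary disks approach $\partial D$ and $\partial D'$ uniformly. If the piecewise affine maps matching centres converge locally uniformly to a homeomorphism $D\to D'$, then it is conformal. No degree bound is assumed.

## 3. Limits of packings

A *$\delta$-drawing* of $T$ in an open disk $\Omega$ assigns positions $z_v\in\mathbb C$ to the vertices so that the following hold.

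* **(D1)** Adjacent vertices have positions within $\delta$ of each other.
* **(D2)** The set of positions is within Hausdorff distance $\delta$ of $\Omega$. Boundary vertices have positions within $\delta$ of $\partial\Omega$.
* **(D3)** Any $u,v$ are joined by a path with positions within $\delta$ of $[z_u,z_v]$.
* **(D4)** For every ray from $z_v$, some path from $v$ to the boundary has positions within $\delta$ of that ray.

A sequence of packings with positions *converges to $F$ on $U$* if $\max_{z_v\in K}|c_v-F(z_v)|\to0$ for every compact $K\subset U$. If $F$ is continuous and $\delta\to0$, the corresponding radii also tend to $0$, by (D1). Quasiconformal maps are allowed to reverse orientation.

In the next two lemmas, $U$ is a fixed open disk, and $T_n$ has a $\delta_n$-drawing in $\Omega_n\supset U$, with $\delta_n\to0$.

**Lemma 3.1 (compactness).** Suppose the vertices with $z_v\in U$ have sets $K_v\subset B(z_v,\delta_n)$ that intersect whenever the vertices are adjacent. Suppose that, for some $A$ and every closed ball $B\subset U$ of radius $r$,
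$$\limsup_n\sum_{z_v\in B}(\operatorname{diam}K_v)^2\le Ar^2.$$
Let $f_n(x)$ be the centre $c_v$ for a vertex with position nearest to $x$. Normalise by similarities so that $f_n(p_0)=0$ and $f_n(p_1)=1$, where $p_0\ne p_1$ are fixed in $U$. Then a subsequence of the packings converges on $U$ to a quasiconformal embedding.

*Proof.* We first find $H=H(A)$ with the following property. Suppose $x_n\to x$, $x_n'\to x'$ and $y_n\to y$ in $U$, where $|x'-x|<r$, $|y-x|\ge3r$ and $\overline B(x,3r)\subset U$. Then, for large $n$,
$$|f_n(x_n')-f_n(x_n)|\le H|f_n(y_n)-f_n(x_n)|.\tag{3.1}$$

To prove this, work with the packing in $\mathbb D$. Let $u,v,w$ be the vertices nearest to $x_n,x_n',y_n$. Join $u$ to $v$ by a path with positions in $B(x,r)$. Join $w$ to the boundary by a path with positions outside $B(x,2r)$.

Consider a circle about $c_u$ of radius $t$, where $|c_u-c_w|<t<|c_u-c_v|$. It has an arc in $\overline{\mathbb D}$ from a disk of the first path to either a disk of the second path or $\partial\mathbb D$. The vertices of this arc contain a path whose positions cross $B(x,2r)\setminus B(x,r)$.

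Take $m(v)=\operatorname{diam}K_v$ for $z_v\in\overline B(x,3r)$, and $m=0$ elsewhere. By Lemma 2.1 the circle has $\varrho_m$-length at least $r-C\delta_n$, while $\|\varrho_m\|^2\le CAr^2$. Now (2.1) gives (3.1).

*Boundedness.* Suppose $f_n(x)$ is bounded. Then (3.1), with $y\in\{p_0,p_1\}$, bounds $f_n$ on a ball about $x$. The radius of this ball is bounded below for $x$ in a compact set. By chaining such balls, $f_n$ is locally uniformly bounded.

*Equicontinuity.* Suppose $x_n,x_n'\to x$ but $|f_n(x_n)-f_n(x'_n)|\ge d>0$. Put $y_j=x+10^{-j}$ for large $j$. By (3.1), eventually $|f_n(y_j)-f_n(x_n)|\ge d/H$. Applying (3.1) at $y_j$ then gives $|f_n(y_j)-f_n(y_i)|\ge d/H^2$ for $i<j$. Arbitrarily many such points contradict boundedness. So a subsequence converges to a continuous map $F$, which inherits (3.1).

*Injectivity.* By (3.1), a fibre of $F$ containing two points is open. It is also closed. Since $F$ is nonconstant, it is injective.

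*Quasiconformality.* Let $|x'-x|=|y-x|=r$ be small, and divide $[x,x']$ into seven equal steps. Each division point is at distance at least $r/2$ from one of $x,y$. Applying (3.1) at each step gives
$$|F(x')-F(x)|\le(1+H)^7|F(y)-F(x)|.$$
This is the metric definition of quasiconformality. ∎

**Lemma 3.2 (rigidity).** Suppose that, after similarities, the packings of $T_n$ converge on $U$ to a topological embedding $F$. Suppose the subgraphs induced by $\{v:z_v\in U\}$ are also the contact graphs of packings converging on $U$ to an embedding $F'$. Then $g=F'\circ F^{-1}$ is conformal or anticonformal.

*Proof.* Draw both graphs with straight edges between centres. Let $D$ be a round disk with $\overline D\subset F(B)$, where $B\Subset U$ is a ball.

For large $n$, the inner faces of $T_n$ cover $\overline D$, and those meeting $\overline D$ have positions in $B$. Otherwise, follow a segment in $\overline D$ from a centre with position in $B$. It would meet a face with positions within $o(1)$ of $\partial B$. That face is within $o(1)$ of $F(\partial B)$, a contradiction.

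Let the concentric open disks $D_n$ increase to $D$ slowly. The vertices of the faces meeting $D_n$ induce a 2-connected graph. Its outer cycle, with everything inside, is a triangulated closed disk $S_n$. If the increase is slow enough, the two packings of $S_n$ lie in $D$ and $g(D)$. Their boundary disks approach the boundaries of these domains.

We check that a face $\Delta$ of $S_n$ is also a face in the second drawing. Since $T_n$ is a simple triangulation, the neighbours of $\Delta$ outside $\Delta$ form a connected set. So paths can be rerouted around $\Delta$. By (D3), every other vertex of $S_n$ can be joined to a vertex at a fixed positive distance from $\Delta$, avoiding $\Delta$ and keeping positions in a fixed compact subset of $U$. Its second centre therefore lies outside the second triangle of $\Delta$, whose diameter is $o(1)$.

Thus the two nerves agree up to orientation. Pass to a subsequence, reflect if necessary, and apply the He–Schramm theorem on $D$. ∎

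Let $\mathcal U$ be the compact family of univalent functions on $B_3$ with $f(0)=0$ and $f'(0)=1$. Let $\delta<1/10$. A finite graph with positions in $B_2$ is **$\delta$-flat** if it is the contact graph of a packing $(D'_v)$ such that, for some $f\in\mathcal U$,
$$D'_v\subset f(B(z_v,\delta))\quad\text{for all }v.$$
This is an open condition on the positions, and it passes to induced subgraphs.

**Lemma 3.3.** For $0<\kappa<1/10$ there is $\delta_0(\kappa)>0$ with the following property. Let $T$ have a $\delta$-drawing in a disk $\Omega$, with $\delta\le\delta_0$. Suppose the subgraph induced by $\{v:z_v\in B_2\}$ is $\delta$-flat. Then there is a metric $\varrho$ such that:

1. Every curve in $\overline{\mathbb D}$ from $D_u$ to $D_v$, where $z_u\in[-\frac12,\frac12]^2$ and $|z_u-z_v|\ge\kappa$, has length at least $\kappa$.
2. $\|\varrho\|^2\le C$. If $B_8\subset\Omega$, then $\|\varrho\|^2\le1+C\kappa$.

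*Proof.* Put $K_v=f^{-1}(D'_v)$. Koebe distortion and the disjointness of the disks give
$$\sum_{z_v\in \overline B(x,r)\cap B_2}(\operatorname{diam}K_v)^2\le C(r+\delta)^2.$$
Let $m(v)=\operatorname{diam}K_v$ for $z_v\in B_2$, and $m=0$ elsewhere. By Lemma 2.1, each curve in (1) has $\varrho_m$-length at least $\kappa-C\delta$. So $2\varrho_m$ proves the general bound.

Suppose the sharper bound fails along a sequence $\delta_n\to0$. By Lemma 3.1 and the compactness of $\mathcal U$, we may assume that the normalised packings converge to $F$ on $B_2$, and the comparison packings to some $f\in\mathcal U$. By Lemma 3.2, after a reflection, $F$ is conformal.

Let $Q$ be the square of side $1+4\kappa$ centred at $0$, and set
$$\varrho=(1+\kappa)|(F^{-1})'|\mathbf 1_{F(Q)}.$$
Then $\|\varrho\|^2=(1+\kappa)^2(1+4\kappa)^2$. A curve as in (1) starts within $o(1)$ of $F(z_u)$. It passes within $o(1)$ of some $F(z_w)$ with $\kappa\le|z_w-z_u|\le\kappa+\delta_n$. Its length is thus at least $(1+\kappa)(\kappa-o(1))\ge\kappa$, uniformly over the curves. Pulling $\varrho$ back by the normalising similarity gives a contradiction. ∎

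## 4. From good squares to sharp exponents

From now on $\Omega=B(0,1/2)$. Connectivity in $s\mathbb Z^2$ allows diagonal steps.

**Proposition 4.1.** There are absolute constants $\kappa_0,r_0,C>0$ with the following property. Let $\kappa\le\kappa_0$ and $\delta\le\min(\delta_0(\kappa),\kappa^2)$. Let $T$ have a $\delta s$-drawing in $\Omega$ with $|z_o|\le\delta s$.

Call $x\in s\mathbb Z^2$ *good* if the subgraph induced by $\{v:z_v\in B(x,2s)\}$, with positions $(z_v-x)/s$, is $\delta$-flat. Suppose every connected set of $n\ge N$ points of $s\mathbb Z^2\cap B_{3/4}$ has at most $\delta n$ bad points, where $N\ge1$. Put $L=10Ns$ and $r_*=L/\kappa$, and assume $r_*\le r_0$. Then
$$\operatorname{diam}E(p,r)\le Cr^{1-C\kappa}\qquad(p\in\overline\Omega,\ r\ge r_*),$$
$$\operatorname{diam}E(p,r)\ge C^{-1}r^{1+C\kappa}\qquad(|p|\le r_0,\ r_*\le r\le r_0).$$

*Proof.* For good $x$ within $s$ of $\Omega$, let $\varrho_x$ be $s$ times the metric of Lemma 3.3. For $p\in\overline\Omega$ and $r_*\le r<R\le2$, set
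$$\varrho=\max\Big\{\frac{\varrho_x}{|x-p|}:\ \frac r2\le|x-p|\le2R\Big\}.$$

**Step 1: area.** Put $\omega=\pi$ if $p\in\partial\Omega$, and $\omega=2\pi$ otherwise. We claim that
$$\|\varrho\|^2\le(1+C\kappa)\,\omega\log(R/r)+C.\tag{4.1}$$
Bound $\varrho^2$ by the sum of the squares of its terms. For points with $B(x,8s)\subset\Omega$, compare $s^2/|x-p|^2$ with the integral of $|w-p|^{-2}$ over the grid square at $x$. This gives the main term, because $\Omega$ lies in a half-plane through $p$ when $p\in\partial\Omega$. At most $Ct/s$ of the remaining points lie within distance $t\ge s$ of $p$. They contribute at most $Cs/r\le C$.

**Step 2: length.** Let $\ell>\delta s$. Cut a curve in $\overline{\mathbb D}$ starting in $D_{u_0}$ into *$\ell$-steps* as follows. Stop when it first meets a disk $D_{u_1}$ with $|z_{u_1}-z_{u_0}|\ge\ell$, and repeat. By (D1), each completed step has displacement in $[\ell,\ell+\delta s]$.

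Consider a completed $L$-step from position $y$ to position $y'$, and cut it into $\kappa s$-steps. The starting positions of the completed small steps lie in a connected set of $n\ge N$ grid squares. Let $k$ be the number of these steps that start in good squares. Then $k\ge(1-\delta)n$.

Project onto the line through $y$ and $y'$. All steps starting in one bad square project into an interval of length $2s$. Therefore
$$L-\kappa s\le k(\kappa+\delta)s+2\delta ns\le(1+5\kappa)k\kappa s.$$
A step starting in the good square at $x$ has $\varrho_x$-length at least $\kappa s$. Hence, if $r\le|y-p|\le R$, the $L$-step has $\varrho$-length at least
$$(1-C\kappa)\Big|\log\frac{y'-p}{y-p}\Big|.\tag{4.2}$$
Here the logarithm is the principal complex branch, and we used $L\le\kappa r$.

Now consider curves in $\overline{\mathbb D}$ from a disk with position in $B(p,r)$ to one with position outside $B(p,R)$. By (4.2) they have length at least $(1-C\kappa)\log(R/r)-C$. By (4.1), their extremal length is at least
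$$\frac{1-C\kappa}{\omega}\log\frac Rr-C.\tag{4.3}$$

**Step 3: upper bound at the boundary.** We may assume $r<1/16$. Given distinct $w_1,w_2\in E(p,r)$, (D3) gives a chain of disks $E\subset E(p,2r)$ containing both.

Suppose $p\in\partial\Omega$. Apply (D4) at $o$ in the direction $-p$. This gives a chain $F$ containing $0$ and a point of $\partial\mathbb D$, with positions outside $B(p,1/4)$.

Extending a metric by reflection in $\partial\mathbb D$ doubles its area. Every curve in the sphere then folds to a curve in $\overline{\mathbb D}$ of the same length. So by (4.3), with $\omega=\pi$, the extremal length between $E$ and $F$ in the sphere is at least $\frac{1-C\kappa}{2\pi}\log(1/r)-C$. By (2.2),
$$r^{-(1-C\kappa)}\le \frac{C}{|w_1-w_2|}.$$

**Step 4: upper bound in the interior.** Let $p^*\in\partial\Omega$ be nearest to $p$, and put $d=|p-p^*|$. If $d\le4r$, apply Step 3 to $E(p^*,5r)$.

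Otherwise $E(p^*,2d)$ contains the chain $E$. By (D2) and (D4), it also contains a point $w_3\in\partial\mathbb D$. Take $F=\widehat{\mathbb C}\setminus\mathbb D$ and $w_4=\infty$. Every curve from $E$ to $F$ meets a boundary disk, whose position lies outside $B(p,3d/4)$. Now (4.3), (2.2) and Step 3 give
$$(d/r)^{1-C\kappa}\le C\,\frac{|w_1-w_2|+|w_1-w_3|}{|w_1-w_2|}\le \frac{Cd^{1-C\kappa}}{|w_1-w_2|}.$$
We may take the same constant in both exponents. The upper bound follows.

**Step 5: lower bound.** Choose $\kappa_0$ and $r_0$ so that the upper bound gives $\operatorname{diam}E(0,2r_0)\le1/4$. This set contains $0$. Take $u$ with $|z_u-p|\le\delta s$, and put $t=\operatorname{diam}E(p,r)$.

A circle about $c_u$ with radius in $(t,1/2)$ lies in $\mathbb D$ and misses $E(p,r)$. It meets the chain of disks given by (D4) for every ray from $z_u$. Traverse the circle once, starting in a disk, and cut it into $L$-steps. Every ray from $z_u$ passes within $L+\delta s$ of a stopping position. So the arguments of the stopping positions about $p$ are $C\kappa$-dense modulo $2\pi$.

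By (4.2), with $R=2$, the circle has length at least $2\pi(1-C\kappa)$. Then (2.1) and (4.1) give
$$\log\frac1{2t}\le(1+C\kappa)\log\frac1r+C.\qquad∎$$

## 5. The geometry of $T^\varepsilon$

We use the following known results.

* **(I1)** [GMS, Lemma 2.7]. For $0<q<a$ there is $c>0$ such that, for small $\varepsilon$, the following event $\mathcal E$ has probability at least $1-\varepsilon^c$: every cell meeting $B_{9/10}$ has diameter at most $\lambda:=\varepsilon^q$.
* **(I2)** [GJN, Lemma 2.1]. Almost surely, whenever $x\in H_u$ and $y\in H_v$, some path from $u$ to $v$ uses only cells meeting $[x,y]$.
* **(I3)** [GMS, Proposition 2.9; see GJN, Theorem 2.3]. There is $A=A(\gamma)$ such that, for each fixed ball $B\Subset\Omega$ of radius $r$, we have $\sum_{H_v\subset B}(\operatorname{diam}H_v)^2\le Ar^2$ with probability tending to $1$.
* **(I4)** [MS; GMS, Lemma 2.4]. The unparametrised curve $\eta$ is a function of a whole-plane Gaussian free field (GFF) $h^{IG}$, independent of $h$ and taken modulo $2\pi\chi$ for a constant $\chi>0$. This function commutes with translations and dilations. The restriction of $h^{IG}$ to $B(x,6s)$ determines the set of excursions of $\eta$ in $B(x,5s)$ that meet $B(x,4s)$.

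We also use some standard properties [DMS, MS]. The law of the unparametrised curve is rotation invariant, and every nontrivial segment has nonempty interior. On $\mathbb D$, the field $h$ is a whole-plane GFF with zero unit-circle average, plus $-\gamma\log|\cdot|$. Both fields have the Markov property in disjoint balls of $\mathbb D\setminus\{0\}$: given the exterior, they are independent zero-boundary GFFs plus harmonic functions.

**Lemma 5.1.** On $\mathcal E$, for small $\varepsilon$, the positions form a $C\lambda$-drawing of $T^\varepsilon$ in $\Omega$, and $|z_o|\le C\lambda$. A vertex of $G_1$ is erased if and only if two other vertices separate it from infinity in $G^\varepsilon$. In that case two vertices separate it from all positions at distance greater than $C\lambda$.

*Proof.* If the cells of a cycle lie in a closed ball, so do all the cells it encloses. Otherwise (I2), applied along a ray avoiding the ball, would join an enclosed vertex to infinity without meeting the cycle. Hence the cells of $G_1$ lie within $\lambda$ of $\Omega$. Also, a double edge and everything it encloses lie in a ball of radius $\lambda$.

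The cells of the outer cycle meet $\partial\Omega$, since a cell contained in $\Omega$ has all its neighbours in its own block. These observations give (D1), (D2), the bound on $z_o$, and the last assertion.

A path enters and leaves the interior of a maximal double edge through its endpoints. So deleting the erased vertices from a path in $G_1$ with surviving endpoints leaves a walk in $T^\varepsilon$. It therefore suffices to find the paths for (D3) and (D4) in $G_1$.

For (D4), use (I2) along the ray and stop at the outer cycle. For (D3), use (I2) along $[z_u,z_v]$. If the resulting path leaves $G_1$, let $u',v'$ be its first and last vertices on the outer cycle. Choose points of $H_{u'}\cap\Omega$ and $H_{v'}\cap\Omega$. Replace the middle of the path by a simple path along the segment between these points. Its cells meet $\Omega$ and its endpoints lie in the block $G_0$, so it stays in $G_0$.

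Erased vertices are clearly separated from infinity by two vertices. Conversely, suppose $u,w$ separate $v\in G_1$ from infinity. In a plane triangulation, the outer neighbours of a finite connected set contain a cycle surrounding it. There are no loops, so $u,w$ span a double edge enclosing $v$. The graph $G_1$ is 2-connected and has vertices on both sides of this double edge, so $u,w\in G_1$. As $G_1$ is an induced subgraph, it contains both edges, and $v$ is erased. ∎

Let $\mathcal C_{x,s}$ be the set of oriented unparametrised curves $\eta|_{[v-\varepsilon,v]}$ contained in $B(x,4s)$, mapped by $w\mapsto(w-x)/s$. Such a collection determines the positions and adjacencies of its members.

Call a member with position in $B_2$ *essential* if, after any two other members are deleted, it is still connected to a member with position outside $B_3$. Call the collection **$\delta$-good** if the graph on its essential members is $\delta$-flat.

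Suppose $\mathcal E$ holds, $\lambda/s$ is small, and $B(x,5s)\subset B_{9/10}$. Lemma 5.1 then gives:

> **(5.1)** Every vertex of $T^\varepsilon$ with position in $B(x,2s)$ is essential. If $B(x,5s)\subset\Omega$, these are exactly the essential members.

In particular, if $\mathcal C_{x,s}$ is $\delta$-good, then $x$ is good in the sense of Proposition 4.1.

## 6. Bad squares are sparse

### 6.1 Decoupling the time parametrisation

The collection $\mathcal C_{x,s}$ is not determined locally, because it depends on the times, modulo $\varepsilon$, at which $\eta$ arrives. We show that these times are nearly independent and uniform.

Assume $B(x,8s)\subset\mathbb D\setminus\{0\}$. Call the finitely many excursions in (I4) *strands*, and let $\mathcal S_x$ be the rescaled set of strands. The *middle part* of a strand runs from its first to its last visit to $\overline B(x,4s)$. Two *end parts* remain. If the middle part of strand $j$ starts at time $e_j$, its *offset* is $\theta_j=e_j/\varepsilon \bmod 1$.

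Put $g_x=h(x+s\,\cdot)|_{B_6}$ and $t=\varepsilon s^{-2-\gamma^2/2}$. By the coordinate change rule for $\mu_h$, the rescaled cells have $\mu_{g_x}$-mass $t$. Thus
$$\mathcal C_{x,s}=\mathcal C(g_x,\mathcal S_x,t,\theta)$$
for a deterministic function $\mathcal C$ that uses the measure only on the middle parts. Fix $\delta$. Let $\beta(g,\mathcal S,t)$ be the Lebesgue measure of the set of $\theta\in(\mathbb R/\mathbb Z)^{\mathcal S}$ for which $\mathcal C(g,\mathcal S,t,\theta)$ is not $\delta$-good.

By a measurable rule depending only on $\mathcal S$, choose a closed ball $O$ in the interior of each end part. Choose also a smooth function $\phi_O\ge0$, supported in $O$, of unit Dirichlet norm. Non-overlapping time intervals have images with $\mu_h$-null intersection. So these balls are disjoint, and they meet the middle parts in null sets. Define
$$Y_O(\xi)=\int_O e^{\gamma(\xi-(g,\phi_O)_\nabla)\phi_O}\,d\mu_g.$$
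For a standard Gaussian $\xi$, consider the total variation distance of $Y_O(\xi)/t \bmod 1$ from the uniform law. Let $\tau(g,\mathcal S,t)$ be the sum of these distances over all $O$.

The function $Y_O$ is smooth with positive derivative, so $Y_O(\xi)$ has a density. Approximating this density in $L^1$ by step functions shows that
$$\tau(g,\mathcal S,t)\to0\quad\text{as }t\to0.\tag{6.1}$$
Put $W=\min(1,\beta+\tau)$. For constants $k$ we have
$$W(g+k,\mathcal S,t)=W(g,\mathcal S,te^{-\gamma k}).\tag{6.2}$$
We write $\beta_x,\tau_x,W_x$ for the values at $(g_x,\mathcal S_x,t)$.

**Lemma 6.1.** Let $B(x,8s)$, $x\in I$, be finitely many disjoint balls in $\mathbb D\setminus\{0\}$. There is a $\sigma$-field $\mathcal F$ for which $\beta_x$, $\tau_x$, the circle averages $h_{8s}(x)$, and the maps $\theta\mapsto\mathcal C(g_x,\mathcal S_x,t,\theta)$ are measurable, and such that:

1. Given $\mathcal F$, the joint law of all the offsets is within total variation distance $\sum_x\tau_x$ of the uniform law.
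2. $\mathbb P[\text{no }\mathcal C_{x,s},\ x\in I,\text{ is }\delta\text{-good}\mid\mathcal F]\le\prod_{x\in I}W_x$.

*Proof.* No strand contains time $0$. For strand $j$, let $O_j$ be the ball in the end part nearer to time $0$, and let $\phi_j$ be its function, both in the original coordinates. Put $\xi_j=(h,\phi_j)_\nabla$. Let $\mathcal F$ be generated by the unparametrised curve and $h-\sum_j\xi_j\phi_j$.

Given $\mathcal F$, the $\xi_j$ are independent standard Gaussians. Changing them does not change any of the objects listed in the statement. The variables $X_j=\mu_h(O_j)/\varepsilon \bmod 1$ are conditionally independent.

The number $|e_j|$ is the mass traced between times $0$ and $e_j$. Therefore
$$\pm\theta_j=(\mathcal F\text{-measurable term})+X_j+\sum_{i\prec j}X_i,$$
where $i\prec j$ means that strand $i$ lies between time $0$ and strand $j$. This system is triangular. If any subfamily of the $X_j$ is independent and uniform, and the others are fixed, then the offsets of that subfamily are independent and uniform.

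Couple each $X_j$ optimally with a uniform variable $U_j$, independently over $j$. The coupling fails somewhere in the ball at $x$ with probability at most $\tau_x$. This proves (1).

For (2), let $I'=\{x:\beta_x+\tau_x<1\}$ and fix $J\subset I'$. Consider the event that all collections are bad and that, within $I'$, the coupling succeeds exactly on $J$. Condition on the variables of all balls outside $J$. On this event we may replace $X_j$ by $U_j$ in the balls of $J$. So its probability is at most
$$\prod_{x\in J}\beta_x\prod_{x\in I'\setminus J}\tau_x.$$
Summing over $J$ proves (2). ∎

### 6.2 A fixed square is good

**Lemma 6.2.** For fixed $\delta$ and $B(x,8s)\subset\Omega\setminus\{0\}$, the collection $\mathcal C_{x,s}$ is $\delta$-good with probability tending to $1$ as $\varepsilon\to0$.

*Proof.* Normalise the packings as in Lemma 3.1. Regard $\{(z_v,c_v)\}$ as a random compact subset of $\overline{\mathbb D}\times\widehat{\mathbb C}$. Any sequence $\varepsilon\to0$ has a subsequence along which these sets converge almost surely in a Skorokhod coupling. After thinning, Borel–Cantelli ensures that (I1), and (I3) for each rational ball, eventually hold.

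By Lemmas 5.1 and 3.1, with $K_v=H_v$, the packings converge on $\Omega$ to a random quasiconformal embedding $F$. Let $\nu$ be the Beltrami coefficient of whichever of $F,\overline F$ preserves orientation. It suffices to prove that $\nu=0$. Indeed, by (5.1), the packing itself then witnesses goodness for small $\varepsilon$, after a similarity and possibly a reflection.

Fix distinct $x,y\in\Omega\setminus\{0\}$, and now let $s$ vary. We claim that
$$\lim_{s\to0}\limsup_{\varepsilon\to0}d_{TV}\big((\mathcal C_{x,s},\mathcal C_{y,s}),(i\mathcal C_{x,s},\mathcal C_{y,s})\big)=0,\tag{6.3}$$
where $i\mathcal C$ is the rotation of $\mathcal C$ by $\pi/2$. By Lemma 6.1(1) and (6.1), we may replace the offsets by independent uniform variables.

Choose $\overline B(x,R)\subset\Omega\setminus\{0,y\}$, and condition on both fields outside this ball. A logarithmic cutoff extends each harmonic part from $B(x,6s)$ to a compactly supported function in $B(x,R)$. Its Dirichlet energy tends to $0$ as $s\to0$. By Cameron–Martin, the conditional law of the two fields on $B(x,6s)$ is therefore within $o(1)$, in total variation, of that of two independent zero-boundary GFFs of $B(x,R)$.

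It follows that $g_x$, $\mathcal S_x$ and $(g_y,\mathcal S_y)$ are asymptotically independent, and that the law of $g_x$ is asymptotically rotation invariant. The law of $\mathcal S_x$ is exactly rotation invariant. None of these laws depends on $\varepsilon$. This proves (6.3).

Couple two copies of the whole model so that
$$(\widetilde{\mathcal C}_{x,s},\widetilde{\mathcal C}_{y,s})=(i\mathcal C_{x,s},\mathcal C_{y,s})$$
with maximal probability. Take a joint limit along a further subsequence, including the indicator of this event. We obtain maps $F,\widetilde F$ with the same law.

By (5.1) and Lemma 3.2, the following holds with probability tending to $1$ as $s\to0$. Up to conformal or anticonformal postcomposition, $F$ agrees with $\widetilde F$ on $B(y,2s)$, and with $w\mapsto\widetilde F(x+i(w-x))$ on $B(x,2s)$.

Let $\nu_s(x)$ be the average of $\nu$ over $B(x,s)$. Precomposition with a quarter turn multiplies a Beltrami coefficient by $-1$. So on the event above, $\widetilde\nu_s(x)=-\nu_s(x)$ and $\widetilde\nu_s(y)=\nu_s(y)$. Since $|\nu|\le1$, we get
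$$\mathbb E\big[\nu_s(x)\overline{\nu_s(y)}\big]\to0\qquad(s\to0).$$
For every ball $B\Subset\Omega$, dominated convergence now gives
$$\mathbb E\Big|\int_B\nu\Big|^2=\lim_{s\to0}\int_B\!\int_B\mathbb E\big[\nu_s(x)\overline{\nu_s(y)}\big]\,dx\,dy=0.$$
Hence, almost surely, $\nu=0$ almost everywhere. ∎

### 6.3 A Peierls estimate at the smallest scale

**Proposition 6.3.** Fix $\delta\in(0,1/10)$ and $0<b<a$. Put $s=\varepsilon^b$ and $N=\lceil\log^2(1/s)\rceil$. There is $c>0$ such that, for small $\varepsilon$, the following holds with probability at least $1-\varepsilon^c$. Every connected set of $n\ge N$ points of $s\mathbb Z^2\cap B_{3/4}$ has at most $\delta n$ points $x$ for which $\mathcal C_{x,s}$ is not $\delta$-good.

*Proof.* **One ball.** By (I4), we may view $W$ as a function of $t$ and of two fields on $B_6$. As a reference law, take two independent zero-boundary GFFs of $B_8$, restricted to $B_6$.

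For one fixed ball as in Lemma 6.2, that lemma, Lemma 6.1(1) and (6.1) show that $W\to0$ in probability as $t\to0$. The law of the two fields in this ball is a mixture of harmonic shifts of the reference law, and is thus equivalent to it. So $W\to0$ in probability under the reference law too.

Now add to the reference fields harmonic functions bounded on $B_7$ by $M+2\pi\chi$. By Cameron–Martin, the resulting density has $L^2$ norm bounded in terms of $M$. Cauchy–Schwarz gives
$$\mathbb E\,W\to0\quad\text{as }t\to0,\text{ uniformly over these shifts.}\tag{6.4}$$

**Circle averages.** Choose $\alpha>0$ with $b(1/a+\alpha\gamma)<1$. Let $\mathcal H$ be the event that
$$h_{8s}(x)\ge-(2+\alpha)\log(1/s)\tag{6.5}$$
for all $x\in s\mathbb Z^2\cap B_{3/4}$. These averages are Gaussian, with nonnegative mean and variance at most $\log(1/s)+C$. There are $O(s^{-2})$ of them, so $\mathbb P[\mathcal H^c]\le\varepsilon^c$.

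Since $2+\gamma^2/2+2\gamma=1/a$, inequality (6.5) implies
$$te^{-\gamma h_{8s}(x)}\le\varepsilon s^{-1/a-\alpha\gamma}\to0.\tag{6.6}$$

**Many balls.** Let $I$ be a nonempty set of grid points in $B_{3/4}$, at distance more than $16s$ from each other and from $0$. For either field, let $\mathfrak h_x$ be its harmonic part in $B(x,8s)$, and put
$$Z_x=\sup_{B(x,7s)}|\mathfrak h_x-\mathfrak h_x(x)|.$$
The term $-\gamma\log|\cdot|$ contributes at most a constant to $Z_x$. For a whole-plane GFF, $(\sum_{x\in I}Z_x^2)^{1/2}$ is a seminorm of the field. By scale invariance, its mean is at most $C\sqrt{|I|}$.

On Cameron–Martin functions this seminorm is at most $C$ times the Dirichlet norm. Indeed, $Z_x^2$ is bounded by a constant times the energy of $\mathfrak h_x$, harmonic extension minimises energy, and the balls are disjoint. Gaussian concentration now gives, for large $M$,
$$\mathbb P[\text{at least half of the }x\in I\text{ have }Z_x>M\text{ for one of the fields}]\le2e^{-cM^2|I|}.\tag{6.7}$$

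Let $\mathcal H_I$ be the event that (6.5) holds on $I$. By Lemma 6.1(2),
$$\mathbb P[\mathcal H,\ \text{all }x\in I\text{ are bad}]\le\mathbb E\Big[\mathbf 1_{\mathcal H_I}\prod_{x\in I}W_x\Big].$$
Condition on both fields outside the balls. Then $\mathcal H_I$ is determined and the $W_x$ are independent. In each ball, subtract $h_{8s}(x)$ from $h$, and a suitable multiple of $2\pi\chi$ from $h^{IG}$. By (6.2), (6.4) and (6.6), the conditional mean of $W_x$ is uniformly $o(1)$ whenever (6.5) holds and both values of $Z_x$ are at most $M$.

Given $p>0$, choose first $M$ large and then $\varepsilon$ small. With (6.7) we obtain, for all such $I$,
$$\mathbb P[\mathcal H,\ \text{all }x\in I\text{ are bad}]\le p^{|I|}.$$

**Counting.** Suppose a connected set of $n\ge N$ points has more than $\delta n$ bad points. Discard the boundedly many near $0$, and take a residue class modulo $17s\mathbb Z^2$. For small $\varepsilon$, this gives a bad set $I$ as above with $|I|\ge\delta n/600$.

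There are at most $s^{-2}C^n$ choices of the connected set together with $I$. Choose $p$ with $Cp^{\delta/600}\le1/2$. The failure probability is then at most $\mathbb P[\mathcal H^c]+s^{-2}2^{1-N}$. ∎

## 7. Proofs of Theorems C and B

*Proof of Theorem C.* Choose $b<b'<q<a$. Take $\kappa\le\kappa_0$ with $C\kappa\le\zeta$, and then $\delta$ as in Proposition 4.1. Put $s=\varepsilon^{b'}$.

On $\mathcal E$, Lemma 5.1 gives a $\delta s$-drawing with $|z_o|\le\delta s$ for small $\varepsilon$. Proposition 6.3 and (5.1) supply the hypothesis on bad points. Finally, $r_*=10Ns/\kappa\le\varepsilon^b$ for small $\varepsilon$. Proposition 4.1 gives both estimates. ∎

For the lower bound in Theorem B we need a point around which there is very little mass. This is a standard multifractal property of $\mu_h$, and we include the short proof.

**Lemma 7.1.** For $k<1/a$, almost surely some $p\in B_{r_0}$ satisfies $\mu_h(B(p,r))\le r^k$ for all small $r$.

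*Proof.* By the Markov property, it suffices to treat a zero-boundary GFF $g$ in a ball $U\Subset B_{r_0}\setminus\{0\}$. For $0<\alpha<2$, let $\mu'$ be the Liouville measure of $-g$ with parameter $\alpha$. It is almost surely nonzero.

Sample $(g,p)$ proportionally to $\mu'(dp)\,\mathbb P(dg)$. Given $p$, we have $g=\widetilde g-\alpha G_U(p,\cdot)$, where $\widetilde g$ is a zero-boundary GFF and $G_U$ is the Green function [DS, §3.3]. Thus, for small $r$,
$$\mu_g(B(p,r))\le C_p\,r^{\alpha\gamma}\mu_{\widetilde g}(B(p,r)).$$
For $0<u<1$, the standard moment bound [RV, §2] is
$$\mathbb E\big[\mu_{\widetilde g}(B(p,r))^u\big]\le C_{p,u}\,r^{(2+\gamma^2/2)u-\gamma^2u^2/2}.$$
Take $u$ small, and apply Markov's inequality and Borel–Cantelli at dyadic radii. This gives $\mu_{\widetilde g}(B(p,r))\le r^{2+\gamma^2/2-o(1)}$.

So almost surely, $\mu'$-almost every $p$ satisfies $\mu_g(B(p,r))\le r^{2+\gamma^2/2+\alpha\gamma-o(1)}$. Choose $\alpha$ close to $2$. ∎

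*Proof of Theorem B.* Work on the event of Theorem C and on $\mathcal E$, with $b<q<a$. Put $r=\varepsilon^b$. Every disk lies in some $E(p,r)$ with $p\in\overline\Omega$, so
$$r_{\max}\le C\varepsilon^{b(1-\zeta)}.$$

Now take $p$ from Lemma 7.1. By (D3), any two disks of $E(p,r)$ are joined by a simple path whose cells lie in $B(p,3r)$. Each cell has mass $\varepsilon$. For small $\varepsilon$, the path therefore has at most $(3r)^k/\varepsilon$ vertices. Hence
$$C^{-1}r^{1+\zeta}\le\operatorname{diam}E(p,r)\le2r_{\max}\frac{(3r)^k}{\varepsilon},$$
which gives
$$r_{\max}\ge c\,\varepsilon^{1+b(1+\zeta)-bk}.$$

As $b\uparrow a$, $\zeta\downarrow0$ and $k\uparrow1/a$, the exponents in both bounds tend to $a$. This proves convergence in probability and the stated probability bound. The exceptional probabilities in Theorem C and (I1) are summable along $\varepsilon=2^{-n}$, which gives the almost sure statement. ∎
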